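# Superadditivity in the dimension of the longest chain constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longest chain among $n$ random points of the $k$-dimensional cube has about $c_k n^{1/k}$ elements. We show that $k\log c_k$ is strictly superadditive and that $c_{k+1}^{k+1}>2c_k^k$. It follows that $c_2<c_3$, the first open case of the monotonicity problem for these constants, and that $c_k<c_l$ whenever $k$ is a proper divisor of $l$.

**Introduction.** Choose $n$ independent uniform points in $[0,1]^k$ and order them coordinatewise. This is the random $k$-dimensional order of Winkler [10]. Its height is distributed as the length of a longest common subsequence of $k$ random permutations of $n$ letters. In [2] Bollobás and Winkler proved that the height divided by $n^{1/k}$ converges in probability to a constant $c_k$, and that
$$\frac{k^2}{k!^{1/k}\,\Gamma(1/k)}\le c_k<e .$$
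Hence $c_k$ tends to $e$. Only two values are known: $c_1=1$, and $c_2=2$ by [6] and [9]. An explicit upper bound smaller than $e$ is given in [8].

Whether the sequence $(c_k)$ is increasing is a long-standing question (see [3] for a survey of the model). The lower bound above equals $1.84\ldots$ for $k=3$ and $1.99\ldots$ for $k=4$, so it does not even give $c_3\ge c_2$. We know of no earlier inequality that compares different dimensions directly. We prove three such inequalities.

Let $H_k(v)$ be the size of a longest chain of a Poisson process of intensity $1$ in a $k$-dimensional box of volume $v$. For all $a,b,L\ge1$ and $v,w>0$ we show that
$$\mathbf P\big(H_{a+b}(vw)\ge L\big)\ \ge\ \mathbf P\big(H_a(v)\ge L\big)\,\mathbf P\big(H_b(w)\ge L\big).\tag{1}$$

When a single coordinate is added, one gains more than a factor $2$. For all $k\ge 1$,
$$c_{k+1}^{\,k+1}>2\,c_k^{\,k}.\tag{2}$$
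Since $c_2=2$, this gives $c_2<c_3$, and in fact $c_2<c_k$ for every $k\ge3$.

When several coordinates are added, the inequality obtained from (1) in the limit is always strict. For all $a,b\ge1$,
$$c_{a+b}^{\,a+b}>c_a^{\,a}\,c_b^{\,b}.\tag{3}$$
In particular $c_k<c_l$ whenever $k$ is a proper divisor of $l$.

These results fall short of the full monotonicity problem. They settle it from dimension $2$ to every higher dimension, and for the divisibility order. We do not prove that $c_k<c_{k+1}$ for any $k\ge3$.

The method is to replace the Poisson process by a process which is fibered over a Poisson process of lower dimension. This can only shorten the chains, in the stochastic order, and the fibers may be chosen freely. Arithmetic progressions give (2), and Poisson fibers give (1) and (3). The comparison rests on a principle from percolation theory due to McDiarmid [7] and Kuulasmaa [4]. Strictness comes from a local modification of a longest chain, in the spirit of van den Berg and Kesten [1].

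The paper has two parts. Sections 1 and 2 describe longest chains in a fixed dimension. Sections 3, 4 and 5 establish (1), (2) and (3) in turn. Section 5 is not needed for the inequality $c_2<c_3$. The comparison principle does not involve any order structure, and its proof is recalled in the Appendix.

## 1. Chains in a Poisson process.

For $x,y\in\mathbf R^k$ we write $x<y$ if every coordinate of $x$ is strictly smaller than the corresponding coordinate of $y$. A *box* is a set $(x,y):=\{z\mid x<z<y\}$. We put $Q_k(t):=(0,t)^k$, and we denote the volume of a Borel set $U$ by $|U|$. All Poisson processes have intensity $1$.

**Definition 1.1** A *chain* of length $L$ is a sequence $x_1<\dots<x_L$. Its *gaps* are the boxes $(x_i,x_{i+1})$ for $1\le i<L$. The *height* $h(X)$ of a finite set $X\subset\mathbf R^k$ is the largest length of a chain contained in $X$.

Let $\Pi$ be a Poisson process in a box $B\subset \mathbf R^k$ of volume $v$. By rescaling the coordinates one sees that the law of $h(\Pi)$ depends only on $k$ and $v$. We write $H_k(v)$ for a variable with this law.

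We shall use the Mecke formula ([5], Theorem 4.4). For any measurable $f\ge0$,
$$\mathbf E\sum f(x_1,\dots,x_m;\Pi)=\int_{B^m}\mathbf E\, f\big(x_1,\dots,x_m;\Pi\cup\{x_1,\dots,x_m\}\big)\,dx_1\cdots dx_m ,$$
where the sum runs over the $m$-tuples of distinct points of $\Pi$.

The next result is the Poisson form of the theorem of Bollobás and Winkler. It follows from the form with $n$ points, because $h$ is monotone and the number of points of $\Pi$ is $(1+o(1))v$ in probability.

**Theorem 1.2** ([2]) *As $v\to\infty$, the ratio $H_k(v)/v^{1/k}$ converges in probability to $c_k$, and $0<c_k<e$.*

To bound $c_k$ from below it is therefore enough to produce long chains with probability bounded away from zero.

**Corollary 1.3** *Suppose that, as $t\to\infty$, one has $v_t\to\infty$, $L_t^k/v_t\to\gamma$ and $\liminf\mathbf P(H_k(v_t)\ge L_t)>0$. Then $c_k^k\ge\gamma$.* $\square$

**Lemma 1.4** *Let $H$ be the height of a Poisson process in $Q_k(t)$. Then $\mathbf E\big(H\,\mathbf 1_{H>3t}\big)\to0$ as $t\to\infty$.*

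*Proof.* The expected number of chains of length $L$ is $(t^L/L!)^k\le(et/L)^{kL}$. So $\mathbf P(H\ge L)\le(e/3)^L$ for $L>3t$, and the sum $\sum_{L>3t}L(e/3)^L$ tends to $0$. $\square$

**Lemma 1.5** *Let $k\ge1$ and $\beta>0$. There exists $u>0$ such that, with probability tending to $1$ as $t\to\infty$, every chain of a Poisson process in $Q_k(t)$ has at most $\beta t$ gaps of volume less than $u$.*

*Proof.* Let $p(u)$ be the probability that a product of $k$ independent standard exponential variables is less than $u$. Clearly $p(u)\to0$ as $u\to0$.

Fix $L$ and a subset $J\subseteq\{2,\dots,L\}$ with at least $\beta t$ elements. Describe a chain by its increments $d_1=x_1$ and $d_i=x_i-x_{i-1}$. Write $\|d\|$ for the sum of the coordinates of $d$. For a chain in $Q_k(t)$ one has $\sum_i\|d_i\|\le kt$, and so
$$1\le e^{kt}\prod_i e^{-\|d_i\|}.$$
Integrate this inequality over the increments. It shows that the expected number of chains of length $L$ with $|(x_{i-1},x_i)|<u$ for all $i\in J$ is at most $e^{kt}p(u)^{\beta t}$.

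By Lemma 1.4 we need only consider $L\le3t$. The sum over $L$ and $J$ is at most $3t\,2^{3t}e^{kt}p(u)^{\beta t}$, which tends to $0$ if $u$ is small enough. $\square$

## 2. Double indices of a longest chain.

In this section $k\ge2$, and $\Pi$ is a Poisson process in $Q_k(t)$. We select a longest chain $x_1<\dots<x_H$ of $\Pi$ by a measurable rule, for instance the lexicographically first one. Our aim is to show that a positive proportion of its points can be exchanged for other points of $\Pi$.

**Definition 2.1** An index $i$ with $1<i<H$ is *double* if the box $(x_{i-1},x_{i+1})$ contains a point of $\Pi$ other than $x_i$. In this case we select such a point and call it $x_i'$. The number of double indices is denoted by $D$.

**Lemma 2.2** *There exists $\kappa>0$, depending only on $k$, such that $\mathbf E D\ge\kappa t$ for all large $t$.*

*Proof.* Call $(p,q,q',r)$ a *diamond* if $p<q<r$, $p<q'<r$, and the points $q,q'$ are distinct and incomparable. The set of diamonds contained in a box of volume $w$ has measure $\gamma w^4$, where $\gamma$ depends only on $k$. Since $k\ge2$, one has $\gamma>0$.

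Say that a diamond contained in a finite set $X$ is *essential* in $X$ if
$$X\cap(p,r)=\{q,q'\}\qquad\text{and}\qquad h(X)=h\big(X\setminus\{p,q,q',r\}\big)+3 .$$
Let $N$ be the number of essential diamonds in $\Pi$.

Step 1. We show that $N\le2D$. By the second condition, every longest chain of $\Pi$ contains at least three points of a given essential diamond. So it contains $p$, $r$ and exactly one of $q,q'$. By the first condition these three points are consecutive in the chain. Hence $p=x_{i-1}$ and $r=x_{i+1}$ for a double index $i$. This index determines the diamond up to the exchange of $q$ and $q'$.

Step 2. Let $w_1,\dots,w_{H-1}$ be the volumes of the gaps of the selected chain. These gaps contain no point of $\Pi$, because the chain is longest.

Add to $\Pi$ a diamond lying in one of the gaps. The height increases by at least $3$, since $p,q,r$ can be inserted in the chain. It increases by at most $3$, since a diamond has height $3$. So the diamond is essential in the enlarged set, and the Mecke formula gives
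$$\mathbf E N\ \ge\ \gamma\,\mathbf E\sum_i w_i^4 .$$

Step 3. Let $u$ be given by Lemma 1.5 for $\beta=c_k/4$. By Theorem 1.2, with probability tending to $1$ there are at least $c_kt/2$ indices $i$ with $w_i\ge u$. Therefore $\mathbf E N\ge\gamma u^4c_kt/4$ for large $t$, and we may take $\kappa=\gamma u^4c_k/8$. $\square$

**Proposition 2.3** *There exists $\varepsilon\in(0,c_k)$, depending only on $k$, with the following property. For every $\eta>0$ and all large $t$, the two assertions below hold together with probability at least $\varepsilon$:*

*(a) $(c_k-\eta)t\le H\le(c_k+\eta)t$;*

*(b) there is a set $I$ of at least $\varepsilon t$ double indices, no two of which are consecutive.*

*Proof.* Put $\varepsilon=\min(\kappa/10,\,c_k/2)$. Since $D\le H$, Lemmas 1.4 and 2.2 give
$$10\,\varepsilon t\le\mathbf E D\le2\varepsilon t+3t\,\mathbf P(D\ge2\varepsilon t)+o(1).$$
So $\mathbf P(D\ge2\varepsilon t)\ge2\varepsilon$ for large $t$. On this event we take for $I$ the double indices of the more frequent parity. By Theorem 1.2, assertion (a) fails with probability $o(1)$. $\square$

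**Remark 2.4** The boxes $(x_{i-1},x_{i+1})$, for $i\in I$, are pairwise disjoint. Hence the points $x_1,\dots,x_H$ and $x_i'$, $i\in I$, are all distinct. Moreover, replacing $x_i$ by $x_i'$ for the indices $i$ of any subset of $I$ again gives a chain.

## 3. Fibered processes.

Let $B\subset\mathbf R^a$ and $B'\subset\mathbf R^b$ be boxes.

**Definition 3.1** A *fiber* is a random finite subset $Z$ of $B'$ such that $\mathbf E\,\#(Z\cap U)=|U|$ for every Borel set $U\subseteq B'$. Let $\Sigma$ be a Poisson process in $B$, and attach to its points independent copies $Z_x$ of $Z$. The *fibered process* with base $\Sigma$ and fiber $Z$ is
$$X:=\bigcup_{x\in\Sigma}\{x\}\times Z_x\ \subset\ B\times B' .$$

**Proposition 3.2** *For any fibered process $X$ and any $L\ge1$, one has*
$$\mathbf P\big(h(X)\ge L\big)\le\mathbf P\big(H_{a+b}(|B|\,|B'|)\ge L\big).$$

*Proof.* Let $Y$ be a Poisson process in $B\times B'$. Cut $B$ into $m$ Borel sets $C_1,\dots,C_m$ of equal volume, and put $V_j=C_j\times B'$. The sets $X\cap V_j$ are independent, and so are the sets $Y\cap V_j$.

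Let $U\subseteq V_j$ be a Borel set, with sections $U_x\subseteq B'$. The points $x\in\Sigma$ for which $Z_x$ meets $U_x$ form an independent thinning of $\Sigma$. Since $\mathbf P(Z\cap U_x\ne\emptyset)\le|U_x|$, we get
$$\mathbf P(X\cap U=\emptyset)=\exp\Big(-\int_B\mathbf P(Z\cap U_x\neq\emptyset)\,dx\Big)\ \ge\ e^{-|U|}=\mathbf P(Y\cap U=\emptyset).$$

Let $\mathcal P$ be the set of chains of length $L$ whose points lie in distinct sets $V_j$. By Proposition A.2, the probability that $X$ contains an element of $\mathcal P$ is at most the probability that $Y$ does.

The points of a chain of $X$ lie above distinct points of $\Sigma$. So every chain of $X$ of length $L$ belongs to $\mathcal P$, unless some $C_j$ contains two points of $\Sigma$. The latter event has probability at most $|B|^2/2m$. The result follows by letting $m\to\infty$. $\square$

To lift a chain of the base, one has to choose one point in each of the corresponding fibers. The next lemma shows that independent Poisson fibers are at least as good for this purpose as identical ones.

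**Lemma 3.3** *Let $\Pi,\Pi_1,\dots,\Pi_L$ be independent Poisson processes in $B'$, and let $E_1,\dots,E_L$ be fixed finite subsets of $B'$. Then*
$$\mathbf P\big(\exists\, y_1<\dots<y_L,\ y_i\in\Pi\cup E_i\big)\le\mathbf P\big(\exists\, y_1<\dots<y_L,\ y_i\in\Pi_i\cup E_i\big).$$

*Proof.* In $V=B'\times\{1,\dots,L\}$ consider the random sets
$$X=\{(y,i)\mid y\in\Pi\cup E_i\},\qquad Y=\{(y,i)\mid y\in\Pi_i\cup E_i\}.$$
Cut $B'$ into finitely many Borel sets $C_j$ of diameter at most $\rho$, and put $V_j=C_j\times\{1,\dots,L\}$. Both $X$ and $Y$ have independent traces on the sets $V_j$.

Let $U=\bigcup_i U_i\times\{i\}$ be a Borel subset of $V_j$. If some $U_i$ meets $E_i$, then both $X$ and $Y$ meet $U$. Otherwise
$$\mathbf P(X\cap U=\emptyset)=e^{-|\bigcup_i U_i|}\ \ge\ e^{-\sum_i|U_i|}=\mathbf P(Y\cap U=\emptyset).$$

Apply Proposition A.2 to the tuples $((y_1,1),\dots,(y_L,L))$ such that $y_1<\dots<y_L$ and the $y_i$ lie in distinct sets $C_j$. As $\rho\to0$, the probability that two distinct points of $\Pi\cup E_1\cup\dots\cup E_L$ lie in the same $C_j$ tends to $0$. This gives the result. $\square$

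**Theorem 3.4** *For all $a,b,L\ge1$ and $v,w>0$, one has*
$$\mathbf P\big(H_{a+b}(vw)\ge L\big)\ge\mathbf P\big(H_a(v)\ge L\big)\,\mathbf P\big(H_b(w)\ge L\big).$$

*Proof.* Take $|B|=v$ and $|B'|=w$, and let the fiber $Z$ be a Poisson process in $B'$. Condition on a base $\Sigma$ which contains a chain $x_1<\dots<x_L$.

Apply Lemma 3.3 with all the $E_i$ empty. With conditional probability at least $\mathbf P(H_b(w)\ge L)$, there is a chain $y_1<\dots<y_L$ with $y_i\in Z_{x_i}$. The points $(x_i,y_i)$ then form a chain of the fibered process. We conclude by Proposition 3.2. $\square$

## 4. Adding one coordinate.

On the line, the mean distance to the next point is $1$ for a Poisson process. It is only $1/2$ for a randomly shifted copy of $\mathbf Z$, although both have density $1$. We use the latter as a fiber.

**Theorem 4.1** *For all $k\ge1$, one has $c_{k+1}^{\,k+1}>2\,c_k^{\,k}$.*

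*Proof.* For $k=1$ the inequality reads $4>2$. Let $k\ge2$, let $\varepsilon$ be given by Proposition 2.3, and fix $\eta>0$. Put
$$B=Q_k(t),\qquad B'=(0,s),\qquad s=\Big(\frac{c_k}2-\frac\varepsilon6+\eta\Big)t .$$
If $\xi$ is uniform in $(0,1)$, then $Z=(\xi+\mathbf Z)\cap B'$ is a fiber. Let $X$ be the corresponding fibered process, with base $\Sigma$ and shifts $\xi_x$, $x\in\Sigma$.

Condition on a base for which (a) and (b) of Proposition 2.3 hold. For $1\le i\le H$ define
$$R_i=\begin{cases}\xi_{x_i}+\mathbf Z&\text{if } i\notin I,\\ (\xi_{x_i}+\mathbf Z)\cup(\xi_{x_i'}+\mathbf Z)&\text{if } i\in I.\end{cases}$$
Put $y_0=0$, and let $y_i$ be the least element of $R_i$ which is greater than $y_{i-1}$.

By Remark 2.4 the shifts involved are independent. So, given $y_1,\dots,y_{i-1}$, the increment $y_i-y_{i-1}$ is uniform in $(0,1]$ if $i\notin I$. It is the minimum of two independent such variables if $i\in I$. The increments are therefore independent, with means $1/2$ and $1/3$ respectively. Hence $y_H$ has variance at most $H$, and its mean is
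$$\frac H2-\frac{\#I}6\ \le\ \Big(\frac{c_k+\eta}2-\frac\varepsilon6\Big)t\ =\ s-\frac{\eta t}2 .$$
By Chebyshev's inequality, $y_H<s$ with conditional probability $1-O(1/t)$, uniformly in the base.

On this event, for each $i$ one of the points $(x_i,y_i)$ or, when $i\in I$, $(x_i',y_i)$ belongs to $X$. By Remark 2.4 these points form a chain of length $H$. Thus, for large $t$,
$$\mathbf P\big(h(X)\ge(c_k-\eta)t\big)\ge\varepsilon/2 .$$
The box $B\times B'$ has volume $t^ks$. Proposition 3.2 and Corollary 1.3 give
$$c_{k+1}^{\,k+1}\ \ge\ \frac{(c_k-\eta)^{k+1}}{c_k/2-\varepsilon/6+\eta}.$$
Since $\varepsilon$ does not depend on $\eta$, we may let $\eta\to0$. We obtain
$$c_{k+1}^{\,k+1}\ \ge\ \frac{2\,c_k^{\,k}}{1-\varepsilon/(3c_k)}\ >\ 2\,c_k^{\,k}.\qquad\square$$

**Corollary 4.2** *One has $c_k>2=c_2$ for all $k\ge3$. In particular $c_1<c_2<c_3$.*

*Proof.* If $c_k\ge2$, then $c_{k+1}^{\,k+1}>2^{k+1}$ by Theorem 4.1. The induction starts from $c_2=2$ ([6], [9]). $\square$

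**Remark 4.3** Full monotonicity amounts to replacing the factor $2$ by $c_k$ in Theorem 4.1. This cannot be done by lifting one fixed chain through a better fiber. Indeed, for any random subset of the line whose mean measure is Lebesgue measure, the distance $W$ from a given position to the next point satisfies $\mathbf P(W\le u)\le u$. So $\mathbf E W\ge1/2$.

## 5. Adding several coordinates.

Theorem 3.4 already implies that $c_{a+b}^{\,a+b}\ge c_a^{\,a}c_b^{\,b}$. Its proof uses only one of the two fibers available at a double index. We now show that the second fiber saves a positive proportion of space.

**Lemma 5.1** *Let $b\ge1$ and $0<\alpha<1$. There exists $\delta\in(0,1)$ with the following property. Let $I\subseteq\{2,\dots,L\}$ have at least $\alpha L$ elements, no two of which are consecutive, and put $s=(1-\delta)L/c_b$. Let $\Pi$ and $E_i$, $i\in I$, be independent Poisson processes in $Q_b(s)$, and let $E_i=\emptyset$ for $i\notin I$. Then*
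$$\mathbf P\big(\exists\, y_1<\dots<y_L,\ y_i\in\Pi\cup E_i\big)\longrightarrow1$$
*as $L\to\infty$, uniformly in $I$.*

*Proof.* Let $u$ be given by Lemma 1.5 in dimension $b$ for $\beta=\alpha c_b/4$. Put
$$p=1-e^{-u},\qquad\delta=p\alpha/10 .$$
Select a longest chain $z_1<\dots<z_M$ of $\Pi$. By Theorem 1.2 and Lemma 1.5, with probability tending to $1$ one has $M\ge(1-2\delta)L$, and at most $\alpha L/4$ gaps of this chain have volume less than $u$. We condition on such a $\Pi$.

Step 1. We construct $y_1,y_2,\dots$ in turn, starting from $y_1=z_1$. Suppose that $y_1,\dots,y_{i-1}$ have been chosen, with $i\le L$, and let $z_j$ be the last point of the selected chain used so far. If $j=M$, the construction stops. Otherwise we proceed as follows.

- If $i\notin I$, put $y_i=z_{j+1}$.
- If $i\in I$, then $i-1\notin I$, so $y_{i-1}=z_j$. We make a *trial* in the gap $(z_j,z_{j+1})$. If $E_i$ has a point in this gap, the trial is a success and we take such a point as $y_i$. If not, put $y_i=z_{j+1}$.

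The points $y_i$ form a chain. Distinct trials take place in distinct gaps, because a new point $z_j$ is used between any two of them.

Step 2. The construction cannot stop at an index $i\le(1-2\delta)L$, since there $j\le i-1<M$. These indices include at least $\alpha L-2\delta L-1$ elements of $I$. Call a trial *good* if its gap has volume at least $u$. For large $L$, the number of good trials at these indices is at least
$$\alpha L-2\delta L-1-\alpha L/4\ \ge\ \alpha L/2 .$$

The gap of the trial at index $i$ is determined by $\Pi$ and by the sets $E_{i'}$ with $i'<i$. So, given the past, each good trial succeeds with probability at least $p$. The number of successes among the first $\lceil\alpha L/2\rceil$ good trials thus dominates a binomial variable with parameters $\lceil\alpha L/2\rceil$ and $p$. With probability tending to $1$, uniformly in $I$ and $\Pi$, it is at least $p\alpha L/4\ge2\delta L$.

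Step 3. Suppose that this event holds and that the construction stops before $y_L$ is chosen. It has then used all the points $z_1,\dots,z_M$, together with at least $2\delta L$ inserted points. This makes at least $L$ points, a contradiction. $\square$

**Theorem 5.2** *For all $a,b\ge1$, one has $c_{a+b}^{\,a+b}>c_a^{\,a}\,c_b^{\,b}$.*

*Proof.* For $a=b=1$ the inequality reads $4>1$. By symmetry we may therefore assume that $a\ge2$. Let $\varepsilon$ be given by Proposition 2.3 in dimension $a$, and let $\delta$ be given by Lemma 5.1 for $\alpha=\varepsilon/(2c_a)$. Fix $0<\eta<\varepsilon/5$, and put
$$L=\lfloor(c_a-\eta)t\rfloor,\qquad s=(1-\delta)L/c_b .$$
Let $X$ be the fibered process whose base is a Poisson process in $Q_a(t)$ and whose fiber is a Poisson process in $Q_b(s)$.

Condition on a base for which (a) and (b) of Proposition 2.3 hold. Then $H\ge L$. For large $t$, the set $I'=I\cap\{2,\dots,L\}$ satisfies
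$$\#I'\ \ge\ \varepsilon t-2\eta t-1\ \ge\ \varepsilon t/2\ \ge\ \alpha L .$$
Put $\Pi_i=Z_{x_i}$ for $1\le i\le L$. Put $E_i=Z_{x_i'}$ for $i\in I'$, and $E_i=\emptyset$ otherwise. By Remark 2.4 the fibers involved are independent Poisson processes.

Apply Lemma 3.3 conditionally on the sets $E_i$, and then Lemma 5.1. With conditional probability tending to $1$, uniformly in the base, there is a chain $y_1<\dots<y_L$ with $y_i\in\Pi_i\cup E_i$. Pair $y_i$ with $x_i$ if $y_i\in\Pi_i$, and with $x_i'$ otherwise. By Remark 2.4 this gives a chain of length $L$ in $X$. Hence $\mathbf P(h(X)\ge L)\ge\varepsilon/2$ for large $t$.

Proposition 3.2 and Corollary 1.3 now give
$$c_{a+b}^{\,a+b}\ \ge\ \lim_{t\to\infty}\frac{L^{a+b}}{t^as^b}\ =\ \frac{(c_a-\eta)^a\,c_b^{\,b}}{(1-\delta)^b}.$$
Since $\delta>0$ does not depend on $\eta$, the result follows by letting $\eta\to0$. $\square$

**Corollary 5.3** *Let $k\ge1$.*

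*(a) If $k$ is a proper divisor of $l$, then $c_k<c_l$.*

*(b)* *For every $l\ge2k$, one has $c_l>\min(c_k,c_{k+1},\dots,c_{2k-1})$.*

*Proof.* Theorem 5.2 implies that $c_l>\min(c_k,c_{l-k})$ for all $l>k$. Both assertions follow by induction on $l$. $\square$

## Appendix. Comparison of random sets by their void probabilities.

The proposition below is a continuous form of the comparison principle of McDiarmid [7] and Kuulasmaa [4], and the proof is the usual exchange argument. Let $V$ be a standard Borel space, partitioned into Borel sets $V_1,\dots,V_m$.

**Definition A.1** A Borel set $\mathcal P\subseteq V^L$ is *transversal* if the entries of each of its elements lie in distinct sets $V_j$. A subset of $V$ *contains* an element of $\mathcal P$ if it contains all the entries of that element.

**Proposition A.2** *Let $\mathcal P$ be transversal. Let $X$ and $Y$ be random finite subsets of $V$, each having independent traces on $V_1,\dots,V_m$. Suppose that*
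$$\mathbf P(X\cap U=\emptyset)\ge\mathbf P(Y\cap U=\emptyset)$$
*for every $j$ and every Borel set $U\subseteq V_j$. Then*
$$\mathbf P(X\text{ contains an element of }\mathcal P)\le\mathbf P(Y\text{ contains an element of }\mathcal P).$$

*Proof.* We may take $X$ and $Y$ independent. Let $W_j$ be the set which agrees with $Y$ on $V_1,\dots,V_j$ and with $X$ on $V_{j+1},\dots,V_m$. Then $W_0=X$ and $W_m=Y$, so it suffices to compare $W_{j-1}$ with $W_j$.

These two sets have the same trace $F$ outside $V_j$, and we condition on $F$. If $F$ contains an element of $\mathcal P$, then so do both sets.

Otherwise, let $U$ be the set of $v\in V_j$ such that $F\cup\{v\}$ contains an element of $\mathcal P$. It is a Borel set, being the trace on $V_j$ of a finite union of sections of $\mathcal P$. Since $\mathcal P$ is transversal, $W_{j-1}$ contains an element of $\mathcal P$ if and only if $X$ meets $U$. Likewise $W_j$ contains one if and only if $Y$ meets $U$. The traces of $X$ and $Y$ on $V_j$ are independent of $F$, so the hypothesis gives the required inequality. $\square$
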